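\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{G_{\rm a}}
\newcommand{\ys}{y_{\rm s}}
\newcommand{\bc}{\mathbf c}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Log-normal tails and saturation of the intensity fluctuations\\ in open random waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Helmholtz equation in a two-dimensional open waveguide with random
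perturbations of fixed and arbitrary strength, without any diffusion or
forward-scattering approximation. In the weak-disorder limit the relative intensity
fluctuations are known to grow exponentially with range. We prove that for the equation
itself they stay bounded, as soon as the index contains an arbitrarily small random
component at all fine scales. The probability that the intensity exceeds its natural size
by a factor $t$ is at most $\exp(-\log^{2-o(1)}t)$, uniformly in range. In a stationary
medium all the normalized moments converge, and in particular the scintillation index
saturates. The log-normal exponent $2$ is optimal.
\end{abstract}

\noindent{\bf AMS subject classifications.} 35R60, 35J05, 35Q60, 78A48, 82B44.

\section{Introduction}

A wave that travels in an open waveguide with a random index loses power to the
surrounding medium, at a rate that depends on the guided mode. The standard description
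of this process is asymptotic. The amplitude of the perturbations tends to zero, the range
grows like its inverse square, and the powers of the guided modes converge to a Markov
process \cite{KP,DT,Gomez}. Creamer \cite{Creamer} observed that in this model the
scintillation index $\EE[I^2]/\EE[I]^2-1$ of the intensity $I$ can grow exponentially with
range. Garnier \cite{Garnier} analyzed the growth rate and its consequences for imaging;
see also the review \cite{Garnier23}. This leaves open what happens in a given waveguide
when the range goes to infinity. Does the growth continue, and how heavy is the tail of
the intensity distribution?

We answer these questions for the two-dimensional Helmholtz equation. The index may
contain any bounded perturbation of the core or of its boundaries. We require only that it
also contains a random multiscale component, which can be as small and as regular as one
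wishes. The results, Theorems \ref{th:upper}--\ref{th:sharp}, are as follows. The intensity
produced by a point source satisfies
\[
\sup_{|z|\ge1}\ \PP\big(|z|^3I(x,z)>t\big)\le \exp\big(-\log^{2-o(1)}t\big),\qquad t\to\infty .
\]
In a stationary medium, all the ratios $\EE[I^q]/\EE[I]^q$ have finite limits as the range
goes to infinity. The exponential growth found in \cite{Creamer,Garnier} therefore does
not persist at fixed disorder. Finally, when the disorder perturbs an ideal waveguide, the
energy $\mathcal E$ stored in the guide obeys the two-sided law
\[
\PP(\mathcal E>t)=\exp\big(-\log^{2+o(1)}t\big),
\]
so that the exponent in the first bound cannot be improved.

The factor $|z|^{-3}$ is the classical decay of the lateral wave, which travels outside the
core \cite{Brekhovskikh}. A similar wave was observed numerically in disordered chains of
scatterers \cite{MS}. Knowing that this wave eventually dominates does not control the
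fluctuations, because a random medium contains cavities of arbitrarily high quality factor.
The usual spectral averaging gives moments of the field of order less than one, whereas the
scintillation index involves the fourth. What makes strong resonances rare is that a cavity
must not radiate. This imposes about $\log t$ conditions, each with a precision that is a
power of $1/t$, and the log-normal law reflects this count. Log-normal tails caused by rare
resonances were predicted for disordered conductors in \cite{AKL}; see \cite{Mirlin} for a
review. The closest rigorous literature concerns random surface potentials, on the lattice
\cite{JL} and in the continuum \cite{BSS,KW,BM}. It deals with spectral type and scattering
rather than with moments of the field. Moment bounds for the Helmholtz equation were
obtained in \cite{PS} for bounded nontrapping media.

The main step of the proof is to make the above count rigorous. We show that many
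radiation amplitudes depend in a nondegenerate way on as many random parameters, and we
apply the area formula. Several ingredients are borrowed. The bound on the number of
resonances is of Minami type \cite{Minami} and follows the induction of Combes, Germinet
and Klein \cite{CGK}. It uses a local expansion of solutions, as in Bourgain and Klein
\cite{BK}. The nondegeneracy rests on the unique continuation theorem of Logunov,
Malinnikova, Nadirashvili and Nazarov \cite{LMNN}. For the lower bound we construct bound
states in the continuum by a fixed-point argument, in the spirit of the invisible
perturbations of \cite{BN}.

Section \ref{sec:model} describes the waveguide, and Section \ref{sec:abs} an absorbing
waveguide that serves as a reference. We count resonances in Section \ref{sec:res} and
prove in Section \ref{sec:rad} that weak radiation is very unlikely. The long-range
behavior of the field is deduced in Section \ref{sec:long}. The main theorems are stated
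and proved in Section \ref{sec:fluct}. Two local lemmas are given in the Appendix.

\section{Wave propagation in open waveguides}\label{sec:model}

We write $y=(x,z)\in\RR^2$, where $z$ is the range. The index of refraction ${\rm n}$ is
real and equals one outside the strip $S=(0,1)\times\RR$, which we divide into the cells
$S_m=(0,1)\times(m,m+1)$. Fix $k>0$ and put $V=k^2({\rm n}^2-1)$. The field emitted by a
source at $\ys=(x_{\rm s},0)\in S$ solves
\begin{equation}\label{helm}
(\Delta+k^2+V)p=-\delta_{\ys}.
\end{equation}
The physical solution is selected by limiting absorption. For $0<\eta\le1$ let
\[
H=-\Delta-k^2-i\eta-V,\qquad G=H^{-1}.
\]
The kernel $G(y,y')$ is symmetric and decays exponentially. We prove in Section
\ref{sec:long} that $G(\cdot,\ys)$ has a limit $p$ as $\eta\to0$, and we set $I=|p|^2$.

{\bf The random medium.} Let $\mathcal D_j$ be the set of dyadic squares of side $2^{-j}$
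in $S$. Let $u\ge0$ be a bounded function supported in the unit square, with $\int u>0$,
and let $u_Q$ be its copy rescaled to the square $Q$. We always assume:

\smallskip
\noindent(A) For some $\sigma>0$ and $j_0\ge0$,
\begin{equation}\label{medium}
V=V_\flat+\sum_{j\ge j_0}2^{-\sigma j}\sum_{Q\in\mathcal D_j}\omega_Qu_Q .
\end{equation}
The $\omega_Q$ are independent and have a common bounded density with compact support. The
function $V_\flat$ is real, supported in $S$, bounded by a constant, and independent of the
$\omega_Q$.

\smallskip
The term $V_\flat$ may be deterministic or random, and of any size. It can describe a
step-index core with a perturbed index or with perturbed boundaries, which are the two
types of waveguides considered in \cite{Garnier}. If $u$ is smooth and $\sigma$, $j_0$ are
large, the second term is as small as we like in any given $C^r$ norm. Each of the next two
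hypotheses is used in one theorem only.

\smallskip
\noindent(B) $V_\flat$ is stationary and mixing under integer translations of $z$.

\smallskip
\noindent(C) The density of $\omega_Q$ is bounded below near $0$. There is a bounded real
profile $V_0(x)$, supported in $[0,1]$, such that $-\partial_x^2-V_0$ has a negative
eigenvalue and, for every $\mu>0$ and $M\ge1$,
$\PP(\sup_{|z|\le M}|V_\flat-V_0|\le\mu)\ge e^{-C_\mu M}$.

\smallskip
An ideal step-index waveguide $V_\flat=V_0$ satisfies the conditions on $V_\flat$ in both
(B) and (C).

{\bf Notation.} We put $\jb z=(1+z^2)^{1/2}$, $(f,g)=\int\bar fg$, and
\[
\|f\|_s=\|\jb z^sf\|_{L^2(S)},\qquad \ell(z)=\jb z^{-3/2}\big(1+\log_+|z|^{-1}\big).
\]
Convolution in $z$ with $\ell$ is bounded for $\|\cdot\|_s$ when $|s|<1$. Indeed, for
$s\ge0$ the weighted kernel is $O(\ell(z-z'))$ where $\jb z\le2\jb{z'}$ and is
Hilbert--Schmidt elsewhere; the case $s<0$ follows by duality. The disc of center $y$ and
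radius $r$ is $B(y,r)$, and $B_r=B(0,r)$. We fix $\eps\in(0,1/10)$ and
\[
\theta=1/(16+4\sigma).
\]
Constants may depend on $k$, on $\eps$ and on the data in (A), but never on $\eta$ or on
the position of the source. Sections \ref{sec:rad} and \ref{sec:long} apply to a source at
any point of $S$, with the weights centered at that point.

\section{Absorbing waveguide}\label{sec:abs}

We compare $H$ with the operator $H_{\rm a}=-\Delta-k^2-i\eta-i{\bf 1}_S$, which has no
guided mode. With $\Ga=H_{\rm a}^{-1}$ and $W=V-i{\bf 1}_S$ we have $H=H_{\rm a}-W$ and
\begin{equation}\label{LS}
G=\Ga+\Ga WG=\Ga+GW\Ga .
\end{equation}

\begin{lemma}\label{lem:ref}
The kernel of $\Ga$ extends to $\eta=0$. For $0\le\eta,\eta'\le1$ and $y'\in S$,
\begin{align}
|\Ga(y,y')|&\le Ce^{C|x|}\ell(z-z'),&&y\in\RR^2,\label{ker}\\
|\Ga^\eta(y,y')-\Ga^{\eta'}(y,y')|&\le C|\eta-\eta'|^{1/2},&&y\in S.\label{holder}
\end{align}
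There are independent solutions $\psi_\pm$ of $\psi''+i\psi=0$ on $(0,1)$ such that, for
$\eta=0$ and uniformly on $S\times S$ as $z-z'\to+\infty$,
\begin{equation}\label{lateral}
(z-z')^{3/2}e^{-ik(z-z')}\Ga(y,y')\to c_k\sum_\pm\psi_\pm(x)\psi_\pm(x'),\qquad
c_k=e^{-i\pi/4}\sqrt{k/2\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=(\xi^2-k^2-i\eta)^{1/2}$, taken in the quadrant $\Re\zeta\ge0\ge\Im\zeta$. Then
$\Ga=\frac1{2\pi}\int e^{i\xi(z-z')}g(\zeta;x,x')\,d\xi$, where $g$ is the Green's function
of $-\partial_x^2+\zeta^2-i{\bf 1}_{(0,1)}$ that is proportional to $e^{-\zeta|x|}$ on each
side of $(0,1)$. On $(0,1)$ it inverts the form
\[
\int_0^1\big(|w'|^2+(\zeta^2-i)|w|^2\big)\,dx+\zeta\big(|w(0)|^2+|w(1)|^2\big),
\]
whose imaginary part is at most $-\int_0^1|w|^2$. Hence $g$, a quotient of entire functions
of $\zeta$, is analytic near the closed quadrant. It follows that
$\partial_\xi^jg=O(e^{C|x|}||\xi|-k|^{1/2-j})$ for $j=1,2,3$ and bounded $\xi$. For large
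$|\xi|$ the explicit formula gives $\partial_\xi^jg=O(|\xi|^{-1-j})$. A dyadic
decomposition around $\pm k$ and infinity, with integrations by parts, yields \eqref{ker}.
On $S$ we have $|g^\eta-g^{\eta'}|\le C|\eta-\eta'|^{1/2}\jb\xi^{-2}$, which gives
\eqref{holder}. Finally let $\psi_+=g(0;\cdot,1)$ and $\psi_-=g(0;\cdot,0)$.
Differentiating the form gives $\partial_\zeta g=-\sum_\pm\psi_\pm(x)\psi_\pm(x')$ at
$\zeta=0$. Near $\xi=k$ we have $\zeta\simeq\sqrt{2k}\,(\xi-k-i0)^{1/2}$, and
$(\xi-i0)^{1/2}$ is the Fourier transform of $-e^{-i\pi/4}z_+^{-3/2}/(2\sqrt\pi)$. The
leading singularity at $-k$ contributes only for $z<z'$. This proves \eqref{lateral}.
\end{proof}

{\bf Beams.} Let $\psi(\zeta;x)$ be the solution of
$-\psi''+(\zeta^2-i{\bf 1}_{(0,1)})\psi=0$ that equals $e^{\zeta x}$ for $x\le0$. Let
$\vartheta\ne0$ be a Gevrey function supported in $(-k/2,k/2)$, and put
\[
b(y)=\int\vartheta(\xi)\psi(\zeta;x)e^{i\xi z}\,d\xi,\qquad b_n(y)=b(x,z-n),\quad n\in\ZZ .
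\]
Then $H_{\rm a}b=0$ and $|b|\le Ce^{C|x|}$ in the plane. The functions $\psi$ and $g$ are
analytic in $\xi$ on the support of $\vartheta$. So, if the Gevrey index is close enough to
one,
\begin{equation}\label{beam}
|b|+|\Ga^*({\bf 1}_Sb)|\le C\exp(-|z|^{1-\eps})\quad\text{on }S.
\end{equation}
We fix an integer $n_0$ so large that the Gram matrix of $(b_n)_{n\in n_0\ZZ}$ in $L^2(S)$
is bounded below by a positive constant. The beams measure the radiated power.

\begin{lemma}\label{lem:power}
If $v$ is the sum of a function in $L^2(S)$ and a point mass in $S$, then
\[
\Im(v,\Ga v)\ge(1+\eta)\|\Ga v\|_0^2+c\sum_{n\in\ZZ}\Big|\int b_nv\Big|^2 .
\]
\end{lemma}

\begin{proof}
For $v\in L^2(S)$ the left side is $\|\Ga v\|_0^2+\eta\|\Ga v\|^2_{L^2(\RR^2)}$. Since
$\eta=2\Re\zeta\,|\Im\zeta|$, the half-plane $x>1$ contributes
$\frac1{2\pi}\int|\Im\zeta|\,|\int g(\zeta;1,x')\hat v(x',\xi)dx'|^2d\xi$. For
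$|\xi|\le k/2$ we have $|\Im\zeta|\ge c$ and
$g(\zeta;1,x')=\psi(\zeta;x')/(\psi'(\zeta;1)+\zeta\psi(\zeta;1))$, with a bounded
denominator. Bessel's inequality gives the claim. Point masses are included by
mollification: $\Ga(y,y')+\frac1{2\pi}\log|y-y'|$ is continuous and bounded near the
diagonal, so $\Im\Ga$ is continuous and bounded on $S\times S$.
\end{proof}

\section{Resonances of the random waveguide}\label{sec:res}

Let $\cN(t)$ be the largest dimension of a space of functions $\phi\in H^2(\RR^2)$ such
that $H\phi$ vanishes outside $S$ and
\begin{equation}\label{quasi}
\|H\phi\|_{3/4}\le t^{-1}\|\phi\|_{-3/4}.
\end{equation}
By the spectral theorem, $\|Gf\|_{-3/4}\le t\|f\|_{3/4}$ for all $f$ in a subspace of
codimension at most $\cN(t)$.

\begin{proposition}\label{prop:count}
There are $d,t_0,c>0$ such that, for $t\ge t_0$ and all integers $0\le r\le c\log t$,
\[
\PP\big(\cN(t)>dr\big)\le t^{-(r+1)/2}.
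\]
\end{proposition}

\begin{proof}
Tile each cell $S_m$ by dyadic squares whose side $\rho_m$ lies between
$\frac12(t\jb m)^{-\theta}$ and $(t\jb m)^{-\theta}$. Below, $Q$ runs over these squares
and $S_m$ is the cell that contains $Q$. Let $\phi$ satisfy \eqref{quasi} with
$\|\phi\|_{-3/4}=1$. From $\phi=\Ga(H\phi+W\phi)$, \eqref{ker} and local elliptic estimates
we get
\begin{equation}\label{reg}
|\phi(y)|\le C\jb z^{3/4}\ \text{ for }|x|\le2,\qquad\|\nabla\phi\|_{-3/4}\le C .
\end{equation}

{\it Changing one coefficient.} Fix an integer $K$ with $\theta(K-\frac12)\ge\frac32$ and
put $d=2K$. By Lemma \ref{lem:local} and \eqref{reg}, the imposition of $d$ linear
conditions on $\phi$ gives
\[
\jb m^{3/4}\|\phi\|_{L^2(Q)}\le Ct^{-1}+C\rho_m^{K-1/2}\jb m^{3/2}\le Ct^{-1}.
\]
Let $\cN^Q$ be the counting function of the medium in which $\omega_Q$ is replaced by an
independent copy. We have shown that
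\begin{equation}\label{stab}
\cN^Q(t/C_0)\ge\cN(t)-d
\end{equation}
for a constant $C_0>1$.

{\it Detecting a resonance.} Let $w=\jb z^{-3/4}{\bf 1}_S$ and $G_t=(H-iw^2/t)^{-1}$. Then
$\Im G_t\ge t^{-1}G_tw^2G_t^*$. Also $\phi=G_t(wf)$, where $f=H\phi/w-iw\phi/t$ satisfies
$\|f\|_0\le2/t$. Hence $|(u_Q,\phi)|^2\le4t^{-1}\Im(u_Q,G_tu_Q)$. Poincar\'e's inequality
gives
\[
\|\phi\|_{L^2(Q)}^2\le C\rho_m^{-2}|(u_Q,\phi)|^2+C\rho_m^2\|\nabla\phi\|_{L^2(Q)}^2 .
\]
We sum this with the weights $\jb m^{-3/2}$ and use \eqref{reg}. For large $t$ we find that
$\cN(t)\ge1$ implies
\begin{equation}\label{detect}
\sum_QX_Q\ge ct,\qquad X_Q=\jb m^{-3/2}\rho_m^{-2}\Im(u_Q,G_tu_Q)\ge0 .
\end{equation}

{\it Spectral averaging.} As a function of $\tau=\rho_m^\sigma\omega_Q$, the number
$(u_Q,G_tu_Q)$ extends holomorphically to $\Im\tau\ge0$. It has nonnegative imaginary part
and modulus at most $(\int u_Q)/\Im\tau$. The integral of its imaginary part over $\RR$ is
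therefore at most $\pi\int u_Q$. Thus the average of $X_Q$ over $\omega_Q$ alone is at most
$C\jb m^{-3/2}\rho_m^{-\sigma}$. Since $\theta(2+\sigma)\le\frac14$, the sum of these
bounds over all $Q$ is at most $Ct^{1/4}$.

The variable $\cN^Q$ is independent of $\omega_Q$ and has the law of $\cN$. So \eqref{stab}
and \eqref{detect} give, for $n\ge0$,
\[
\PP(\cN(t)>n)\le\frac Ct\sum_Q\EE\big[X_Q{\bf 1}_{\cN^Q(t/C_0)>n-d}\big]
\le Ct^{-3/4}\,\PP\big(\cN(t/C_0)>n-d\big).
\]
We iterate $r+1$ times from $n=dr$. Each factor is at most $t^{-1/2}$ when
$C_0^r\le t^{1/4}$ and $t$ is large.
\end{proof}

\section{Radiation of the random waveguide}\label{sec:rad}

In this section $\eta>0$ and $p=G(\cdot,\ys)$. By \eqref{LS}, $p=\Ga v$ with
$v=\delta_{\ys}+Wp$. We measure the field in a cell, and the radiation emitted near it, by
\[
a_m=\|p\|_{L^2(S_m)},\qquad F_n=\int b_nv .
\]
The next proposition is the main estimate of the paper. It says that the field is very
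unlikely to be large in a cell without radiating.

\begin{proposition}\label{prop:obs}
Let $\delta>0$ be small enough, $L=\log(1/\delta)$, $M=L^{1-\eps}$ and $|m|\le e^{L^2}$.
With probability at least $1-\exp(-L^{2-7\eps})$,
\begin{equation}\label{obs}
a_m\le\delta^{-1}\Big(\max_{|n-m|\le M}|F_n|+\sqrt\eta\,a_m+\jb m^{-3/2}\Big)
+e^{-M}\sum_{m'}\jb{m-m'}^{-3/2}a_{m'} .
\end{equation}
\end{proposition}

\begin{proof}
We translate so that the cell under study is $S_0$ and the source is at range $-m$. If
\eqref{obs} fails, then
\begin{equation}\label{bad}
\eta<\delta^2,\qquad\jb m^{-3/2}<\delta a_0,\qquad
\sum_{m'}\jb{m'}^{-3/2}a_{m'}<e^Ma_0,\qquad\max_{|n|\le M}|F_n|<\delta a_0 .
\end{equation}
Put $t=\exp(M^{1-2\eps})$. By Proposition \ref{prop:count} we may also assume that
\begin{equation}\label{good}
\cN(t)\le CM^{1-2\eps},\qquad\cN(e^{L^2})=0,
\end{equation}
at the cost of a probability $\exp(-cM^{2-4\eps})+e^{-L^2/2}$. It suffices to show that
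\eqref{bad} and \eqref{good} hold together with probability at most $e^{-cLM}$.

{\it Step 1: scattering states.} The function $\Psi_n=b_n+GWb_n$ satisfies $H\Psi_n=0$ and
$\Psi_n=b_n+\Ga W\Psi_n$. The symmetry of $G$ gives $F_n=\Psi_n(\ys)$. Hence, for a square
$Q$ of side $\rho$,
\begin{equation}\label{deriv}
\frac{\partial F_n}{\partial\omega_Q}=\rho^\sigma\int u_Q\Psi_np .
\end{equation}
Let $J=n_0\ZZ\cap[-M,M]$ and $A=\lceil M/n_0\rceil$. For $\bc\in\mathbb C^J$ write
$b_\bc=\sum c_nb_n$ and $\Psi_\bc=\sum c_n\Psi_n$. Since $|J|\simeq2A$, \eqref{good}
provides a subspace $\mathcal V\subset\mathbb C^J$ of dimension $A$ on which
$\|\Psi_\bc\|_{-3/4}\le CMt|\bc|$.

Let $\bc\in\mathcal V$ be a unit vector. By \eqref{ker}, $|\Psi_\bc|\le e^{CM}$ on
$B_{21M}$. In the other direction,
\[
c\le\|b_\bc\|_0^2=({\bf 1}_Sb_\bc,\Psi_\bc)-\big(\Ga^*({\bf 1}_Sb_\bc),W\Psi_\bc\big).
\]
By \eqref{beam}, the region $|z|\ge2M$ contributes at most
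$M^Ct\exp(-cM^{1-\eps})=o(1)$ to the right side. Therefore
$\sup_{B_{3M}}|\Psi_\bc|\ge M^{-C}$. Since $\eta<\delta^2$, Lemma \ref{lem:uc} applies to
$\Psi_\bc$.

{\it Step 2: the field.} Let $\Gamma$ be $-\frac1{2\pi}\log|y-\ys|$ multiplied by a smooth
cutoff supported in $B(\ys,1)$ and equal to one near $\ys$. Put $\tilde p=p-\Gamma$. Then
$\Gamma$ and $H\tilde p$ are bounded in $L^2$ and supported in $B(\ys,1)$. Either they
vanish on $B_{21M}$, or \eqref{bad} gives $1\le CM^{3/2}\delta a_0$. From \eqref{ker} and
\eqref{bad} we get $\|p\|_{L^2(B_{21M})}\le e^{CM}a_0$. Elliptic regularity then bounds the
$C^{1/2}$ norm of $\tilde p$ on $B_{20M}$ by $e^{CM}a_0$. Also
$\sup_{S_0}|\tilde p|\ge a_0/2$. Hence Lemma \ref{lem:uc} applies to $\tilde p/a_0$ as
well.

{\it Step 3: nondegeneracy.} Put $N=M\log^2M$, and note that $N=o(L)$. By Lemma
\ref{lem:uc}, $|\Psi_\bc(y)|\ge e^{-N}$ at some point $y$ within $M^{-2}$ of the center of
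$S_0$. As long as $B(y,M^{-3/2})$ contains a point where $|\Psi_\bc|$ exceeds
$2|\Psi_\bc(y)|$, we move $y$ to that point. There are at most $CN$ moves, so $y$ stays
near the center. At the final point, the interior gradient estimate gives
$|\Psi_\bc|\ge e^{-N}/2$ on $B(y,M^{-2})$. By Lemma \ref{lem:uc} again, this disc contains
a point where $|\tilde p|\ge e^{-N}a_0$.

Fix a dyadic length $\rho\in[\delta^\theta/2,\delta^\theta]$, and let $Q\subset S_0$ be the
square of side $\rho$ that contains this point. The oscillation of $\Psi_\bc\tilde p$ on
$Q$ is at most $e^{CM}\rho^{1/2}a_0$. The mean of $|\Psi_\bc\Gamma|$ on $Q$ is at most
$e^{CM}L\delta a_0$. So \eqref{deriv} gives
\[
\Big|\sum_{n\in J}c_n\frac{\partial F_n}{\partial\omega_Q}\Big|\ge\kappa a_0,\qquad
\kappa=\rho^{2+\sigma}e^{-3N}.
\]
Such a square exists for every unit vector of $\mathcal V$. We can therefore choose squares
$Q_1,\dots,Q_A$ successively so that the linear form in $\bc$ attached to $Q_j$ has norm at
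least $\kappa a_0$ on the common kernel, in $\mathcal V$, of the preceding forms. In an
adapted orthonormal basis of $\mathcal V$ these forms have a triangular matrix, whose
determinant is at least $(\kappa a_0)^A$ in modulus. In particular the squares are
distinct.

We expand this determinant by the Cauchy--Binet formula, using $|J|\le3A$, and then split
each $F_n$ into its real and imaginary parts. We obtain a vector $\mathbf F\in\RR^A$, each
of whose components is the real or imaginary part of some $F_n$ with $n\in J$, such that
\[
|\det D_\tau\mathbf F|\ge(\kappa a_0/16)^A,\qquad\tau=(\omega_{Q_1},\dots,\omega_{Q_A}).
\]

{\it Step 4: the volume estimate.} We have $e^{-2L^2}\le a_0\le e^{3L^2}$, by \eqref{bad},
\eqref{good} and $p=\Ga(\cdot,\ys)+GW\Ga(\cdot,\ys)$. So $\lambda\le a_0<2\lambda$ for one
of $O(L^2)$ dyadic numbers $\lambda$. Fix $\lambda$, the squares, the choice of
$\mathbf F$, and all the random variables other than $\tau$. Let $Z$ be the set of $\tau$
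in the support of their law for which
\[
|\mathbf F|_\infty\le2\delta\lambda,\qquad|\det D_\tau\mathbf F|\ge(\kappa\lambda/16)^A,
\qquad a_0\le2\lambda,\qquad\cN(e^{L^2})=0 .
\]
We show in Step 5 that there is a rational map $\tilde{\mathbf F}$, of degree at most
$L^C$, which approximates $\mathbf F$ and its first derivatives on $Z$ to within
$e^{-L^4}$. The entries of $D_\tau\mathbf F$ are at most $e^{CL^2}$ on $Z$, and $A\le L$.
Hence $|\tilde{\mathbf F}|_\infty\le3\delta\lambda$ and
$|\det D_\tau\tilde{\mathbf F}|\ge(\kappa\lambda/32)^A$ on $Z$. By B\'ezout's theorem each
value of $\tilde{\mathbf F}$ has at most $L^{CA}$ nondegenerate preimages. The area formula
then gives $|Z|\le(L^C\delta/\kappa)^A$.

There are at most $CL^2(C\rho^{-2})^A$ choices of $\lambda$, of the squares and of
$\mathbf F$, and the density of $\tau$ is at most $C^A$. Since $\theta(4+\sigma)=\frac14$,
the probability that we have to bound is at most
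\[
\big(L^C\delta\rho^{-4-\sigma}e^{3N}\big)^A\le\delta^{A/2}\le e^{-cLM}.
\]

{\it Step 5: rational approximation.} Choose $\tau^0\in Z$, and mark the corresponding
quantities with a superscript $0$. Put
\[
\Omega=\bigcup_jQ_j,\qquad U=\rho^\sigma\sum_j(\tau_j-\tau_j^0)u_{Q_j},\qquad
T={\bf 1}_\Omega G^0{\bf 1}_\Omega .
\]
The resolvent identity gives
\[
F_n=F_n^0+\int\Psi_n^0\,U(1-TU)^{-1}p^0,\qquad(1-TU)^{-1}=1+{\bf 1}_\Omega GU .
\]
On $Z$, the norms of $T$, $(1-TU)^{-1}$, $p^0$ and $\Psi_n^0$ on $L^2(\Omega)$ are at most
$e^{CL^2}$.

Apply Lemma \ref{lem:local} with $K=\lceil L^4\rceil$ to $\phi=G^0f$, $f\in L^2(\Omega)$,
around each square $Q_j$. By \eqref{LS} and \eqref{ker},
$|\phi|\le e^{CL^2}\|f\|_{L^2}$ on the discs involved. This gives $T=T_1+T_2+T_3$ with
\[
\|T_1\|\le C\sqrt A\,\rho,\qquad\operatorname{rank}T_2\le2KA,\qquad\|T_3\|\le e^{-cL^5}.
\]
Let $P=\sum_{l<K}(T_1U)^l$, which is close to the identity. Then
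\[
P(1-TU)=1-PT_2U-E,\qquad E=(T_1U)^K+PT_3U,
\]
and $E$ is $O(e^{-cL^5})$ together with its first derivatives in $\tau$. We may therefore
replace $(1-TU)^{-1}$ by $(1-PT_2U)^{-1}P$, with the required accuracy on $Z$. The operator
$P$ is polynomial in $\tau$ and $T_2$ has finite rank. By Cramer's rule the resulting map
is rational, of degree $O(K^2A)$.
\end{proof}

\section{Long-range behavior of the wavefield}\label{sec:long}

We combine Proposition \ref{prop:obs} with the balance of power.

\begin{proposition}\label{prop:decay}
For $t$ large, uniformly in $0<\eta\le1$ and in the source,
\[
\PP\big(\|G(\cdot,\ys)\|_{0.73}>t\big)\le\exp(-\log^{2-9\eps}t).
\]
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:rad}. Let $\Xi$ be the smallest power of two,
above a large constant, such that \eqref{obs} holds for every $m$ with
$\delta=\Xi^{-1}\jb m^{-1/100}$. A union bound gives
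$\PP(\Xi>t)\le\exp(-\log^{2-8\eps}t)$ for large $t$. Put
\[
R_\gamma^2=\sum_n\jb n^{2\gamma}|F_n|^2+\eta\|p\|_\gamma^2 .
\]
We multiply \eqref{obs} by $\jb m^s$ and take the $\ell^2$ norm. The last term is absorbed
in the left side, because $e^{-M}$ is small and $\|p\|_s<\infty$. The maximum over $n$
costs only powers of $M\le\log(\Xi\jb m)$. Thus
\begin{equation}\label{O}
\|p\|_s\le\Xi^C(1+R_{s+0.02}),\qquad s\in\{-0.02,\ 0.73\}.
\end{equation}

Let $\chi=\jb z^\gamma$ with $\gamma\in\{0,3/4\}$, and let $e=[\chi,\Ga]v$, so that
$\Ga(\chi v)=\chi p-e$. Since $\Im W=-{\bf 1}_S$, we have
$\Im(\chi v,\chi p)=\Im p(\ys)+\|\chi p\|_0^2$. Lemma \ref{lem:power}, applied to $\chi v$,
gives
\begin{equation}\label{balance}
\eta\|\chi p-e\|_0^2+c\sum_n\Big|\int b_n\chi v\Big|^2
\le\Im p(\ys)+2|({\bf 1}_S\chi p,e)|+|(\chi v,e)| .
\end{equation}
By \eqref{LS} and \eqref{ker}, $\Im p(\ys)\le C(1+\|p\|_{-1/2})$. For $\gamma=0$ we have
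$e=0$, so that $R_0^2\le C(1+\|p\|_{-0.02})$. Together with \eqref{O} this gives
$\|p\|_{-0.02}\le\Xi^C$.

For $\gamma=3/4$ we claim that $\|e\|_{0.05}+|e(\ys)|\le C(1+\|p\|_{0.7})$. The
contribution of the point mass and the bound on $e(\ys)$ follow directly from \eqref{ker}.
It remains to bound on $L^2$ the kernel
\[
\jb z^{0.05}\,|\chi(z)-\chi(z')|\,\ell(z-z')\,\jb{z'}^{-0.7}.
\]
Where $|z-z'|\le|z'|/2$ we use $|\chi(z)-\chi(z')|\le C\jb z^{-1/4}|z-z'|$ and Schur's
test. Elsewhere the kernel is $O(\jb z^{-0.7}\jb{z'}^{-0.7})$, which is square integrable.
This proves the claim.

The right side of \eqref{balance} is thus at most $C(1+\|p\|_{0.7})^2$. Since $\chi$ is
Lipschitz, \eqref{beam} gives
$\sum_n|\chi(n)F_n-\int b_n\chi v|^2\le C(1+\|p\|_0)^2$. Hence
$R_{3/4}\le C(1+\|p\|_{0.7})$. By \eqref{O} and H\"older's inequality,
\[
\|p\|_{0.73}\le\Xi^C\big(1+\|p\|_{0.73}^{0.96}\,\|p\|_{-0.02}^{0.04}\big).
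\]
It follows that $\|p\|_{0.73}\le\Xi^C$.
\end{proof}

{\bf Limiting absorption.} For $y=(x,z)\in S$ define
\[
v_y=\delta_y+WG(\cdot,y),\qquad
\Lambda(y)=1+\|\jb{\cdot-z}^{0.7}G(\cdot,y)\|_{L^2(S)} .
\]
The measure $v_y$ has total variation at most $C\Lambda(y)$. Its part at distance more than
$R$ from $y$ has total variation at most $C\Lambda(y)R^{-1/5}$. By Proposition
\ref{prop:decay}, all the moments of $\Lambda(y)$ are bounded uniformly in $y$ and $\eta$.
The identity
\[
G^\eta-G^{\eta'}=(1+G^\eta W)(\Ga^\eta-\Ga^{\eta'})(1+WG^{\eta'})
\]
and \eqref{holder} give
$|G^\eta(y,y')-G^{\eta'}(y,y')|\le C|\eta-\eta'|^{1/2}\Lambda^\eta(y)\Lambda^{\eta'}(y')$
on $S\times S$. So $G^\eta$ converges as $\eta\to0$ in every $L^q(\PP)$. By interpolation
with Proposition \ref{prop:decay}, the convergence also holds in the weighted norm that
defines $\Lambda$.

From now on $G$, $v_y$ and $\Lambda$ denote the limits, and $p=G(\cdot,\ys)$. The
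identities \eqref{LS} and the tail bound on $\Lambda$ pass to the limit, and $p=\Ga v_{\ys}$
solves \eqref{helm}. Put
\[
X_\pm(y)=\int\psi_\pm(x')e^{ik(z'-z)}\,v_y(dy'),\qquad
Y_\pm=\int\psi_\pm(x')e^{-ikz'}\,v_{\ys}(dy').
\]

\begin{proposition}\label{prop:point}
For $y\in S$ we have $|p(y)|\le C\ell(z)\Lambda(y)\Lambda(\ys)$. As $z\to+\infty$, with a
deterministic $o(1)$,
\[
\Big|z^{3/2}e^{-ikz}p(y)-c_k\sum_\pm X_\pm(y)Y_\pm\Big|\le o(1)\,\Lambda(y)\Lambda(\ys).
\]
\end{proposition}

\begin{proof}
For $|z|\le1$ the bound follows from $p=\Ga v_{\ys}$. Let $z\ge1$; negative ranges are
symmetric. Let $\chi$ be the function of the range that equals $0$ below $z/3$, equals $1$
above $2z/3$, and is affine in between. From \eqref{LS} we get
$[\chi,G]=(1+GW)[\chi,\Ga](1+WG)$, and therefore
\[
p(y)=\iint\big(\chi(z_1)-\chi(z_2)\big)\Ga(y_1,y_2)\,v_y(dy_1)\,v_{\ys}(dy_2).
\]
We split each measure into a near part, within range $z/6$ of its center, and a far part.
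If one of the two variables is in the near part, the kernel is $O(z^{-3/2})$. The near--far
terms are thus $O(z^{-3/2-1/5}\Lambda(y)\Lambda(\ys))$. By Schur's test the kernel has norm
$O(z^{-1/2})$ on $L^2(S)$, so the far--far term is
$O(z^{-1/2-7/5}\Lambda(y)\Lambda(\ys))$. In the near--near term the kernel is $\Ga$, and
the first claim follows. For the second, we discard the parts of the measures at distance
more than $\sqrt z$ from their centers and apply \eqref{lateral}.
\end{proof}

\section{Fluctuation analysis}\label{sec:fluct}

Let $\mathcal E=\int_S|p|^2$ be the energy stored in the waveguide. Propositions
\ref{prop:decay} and \ref{prop:point} hold for every small $\eps$. They give the first main
result.

\begin{theorem}\label{th:upper}
Assume {\rm(A)}. For every $\eps>0$ there is $t_0$ such that, for all $t\ge t_0$ and all
$y=(x,z)\in S$ with $z\ne0$,
\[
\PP\big(I(y)>t\,\ell(z)^2\big)\le\exp(-\log^{2-\eps}t),\qquad
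\PP(\mathcal E>t)\le\exp(-\log^{2-\eps}t).
\]
\end{theorem}

{\bf Saturation of the fluctuations.} In a stationary medium $\ell(z)^2$ is the true order
of the mean intensity, so that Theorem \ref{th:upper} bounds the relative fluctuations.

\begin{theorem}\label{th:sat}
Assume {\rm(A)} and {\rm(B)}, and fix $x\in(0,1)$. As the integer $m$ tends to $+\infty$,
the variable $m^3I(x,m)$ converges in law, with all its moments, to
\[
I_\infty=\frac k{2\pi}\,\big|X'_+Y_++X'_-Y_-\big|^2 ,
\]
where $(X'_\pm)$ is a copy of $(X_\pm(x,0))$ independent of $(Y_\pm)$. Moreover
$\EE[I_\infty]>0$. Consequently, for every $q>0$,
\[
\frac{\EE[I(x,m)^q]}{\EE[I(x,m)]^q}\longrightarrow
\frac{\EE[I_\infty^q]}{\EE[I_\infty]^q}<\infty .
\]
In particular the scintillation index has a finite limit.
\end{theorem}

\begin{proof}
The pair $X_\pm(x,m)$ is the translate by $m$ of $X_\pm(x,0)$, and the medium is mixing. So
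it becomes independent of $Y_\pm$ as $m\to\infty$. Proposition \ref{prop:point} gives the
convergence in law, and Theorem \ref{th:upper} gives uniform integrability.

For the positivity it suffices to show that no nontrivial combination
$\sum_\pm c_\pm X_\pm(y_0)$, $y_0\in S$, vanishes almost surely. The same argument then
applies to $Y_\pm$. Put
\[
\Phi_0=e^{ikz}\sum_\pm c_\pm\psi_\pm(x),\qquad
\Phi=\Phi_0+GW\Phi_0=e^{ikz}\sum_\pm c_\pm X_\pm .
\]
The moments of $\Phi(y)$ are bounded uniformly in $y$, and $\Phi=\Phi_0+\Ga W\Phi$. Hence
$\Phi$ solves the homogeneous Helmholtz equation in $S$ and is not identically zero.

Suppose that $\Phi(y_0)=0$ almost surely. Resample one coefficient $\omega_Q$, and mark the
new quantities with a prime. Since $\Phi'-\Phi=G'(V'-V)\Phi$, we get
$\int u_Q\,G'(y_0,\cdot)\Phi=0$ almost surely. Let $Q$ shrink to a point $y\ne y_0$. The
difference $G'-G=G'(V'-V)G$ tends to zero uniformly in $L^2(\PP)$, so
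$G(y_0,y)\Phi(y)=0$ almost surely. By continuity this holds for all $y\ne y_0$
simultaneously. As $G(y_0,\cdot)$ is logarithmically singular at $y_0$, the function $\Phi$
vanishes near $y_0$. By unique continuation it vanishes on $S$, a contradiction.
\end{proof}

{\bf Cavities and optimality of the tail.} We finally show that the medium does produce
resonances as often as Theorem \ref{th:upper} allows.

\begin{theorem}\label{th:sharp}
Assume {\rm(A)} and {\rm(C)}. Then, as $t\to\infty$ and $q\to\infty$,
\[
\PP(\mathcal E>t)=\exp\big(-\log^{2+o(1)}t\big),\qquad
\sup_{y\in S,\ z\ne0}\log\EE\Big[\Big(\frac{I(y)}{\ell(z)^2}\Big)^q\Big]=q^{2+o(1)} .
\]
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem \ref{th:upper}. For the lower bounds fix
$\gamma\in(0,1)$. We show that every small perturbation of $V_0$ can be corrected, with a
single generation of squares, so that it carries an exact bound state.

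{\it Step 1: an approximate inverse.} Let $k^2-\beta^2$ be the lowest eigenvalue of
$-\partial_x^2-V_0$ and $\phi>0$ its normalized eigenfunction. Put
\[
H_0=-\Delta-k^2-V_0,\qquad h_\xi=-\partial_x^2-V_0+\xi^2-k^2 .
\]
Let $\Pi_\xi$ be the orthogonal projection of $L^2(0,1)$ onto the two-dimensional space of
solutions of $h_\xi w=0$. For $f\in L^2(0,1)$ let $J_\xi f$ be the solution of $h_\xi w=f$
that vanishes for $x\le0$. If $\Pi_\xi f=0$, Green's formula shows that it also vanishes
for $x\ge1$.

Choose real, even, compactly supported Gevrey functions $\chi_1,\chi_2$ of $\xi$, with
$\chi_1=1$ on $[-\beta-1,\beta+1]$ and $\chi_2=1$ on the support of $\chi_1$. Define
Fourier multipliers in $z$, acting on functions supported in $S$, by
\[
\mathcal A=(1-\chi_1)h_\xi^{-1}+\chi_1J_\xi(1-\Pi_\xi),\qquad
\mathcal P_1=\chi_1\Pi_\xi,\qquad\mathcal P_2=\chi_2\Pi_\xi .
\]
They preserve real functions, $\mathcal A$ maps $L^2(S)$ into $H^2(\RR^2)$, and
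\[
H_0\mathcal Af=f-\mathcal P_1f,\qquad\mathcal P_1\mathcal P_2=\mathcal P_1 .
\]
Apart from the cutoffs the symbols are analytic in $\xi$, and $h_\xi^{-1}$ is of order $-1$
at infinity. If the Gevrey index is close enough to one, the kernels on $S\times S$ are
therefore $O(\ell(z-z')\exp(-2|z-z'|^\gamma))$. The kernel of $\mathcal P_2$ and its
gradient are $O(\exp(-2|z-z'|^\gamma))$.

For $0<\mu\le1$ put $\alpha(z)=\exp(-\mu\jb z^\gamma)$. Let $\mathcal X$ be the space of
real functions on $S$ with the norm $\|f\|_{\mathcal X}=\sup|f|/\alpha$. Since
$\alpha(z')/\alpha(z)\le\exp(\mu|z-z'|^\gamma)$, the three operators are bounded on
$\mathcal X$ uniformly in $\mu$.

{\it Step 2: an approximate mode.} Let $\varphi=\phi{\bf 1}_{(0,1)}/\int_0^1\phi^2$. The
function $(\xi^2-\beta^2)h_\xi^{-1}\varphi$ is analytic near $\xi=\pm\beta$ and equals
$\phi$ at these points. Let $\chi_3$ be an even Gevrey cutoff to such a neighborhood, equal
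to one near $\pm\beta$. Apply the multipliers $\chi_3(\xi^2-\beta^2)h_\xi^{-1}\varphi$ and
$\chi_3(\xi^2-\beta^2)\varphi$ to $\alpha(z)\cos\beta z$. We get real functions
$p_*\in H^2(\RR^2)$ and $f_*$, with $f_*$ supported in $S$ and $H_0p_*=f_*$. Because
$|\alpha(z')/\alpha(z)-1|\le\mu|z-z'|^\gamma\exp(|z-z'|^\gamma)$, we have
\[
\|f_*\|_{\mathcal X}+\|p_*-p_0\|_{\mathcal X}\le C\mu,\qquad
p_0=\alpha(z)\phi(x)\cos\beta z .
\]

{\it Step 3: the correction.} Let $h=2^{-j}$ with $j\ge j_0$. Call $Q\in\mathcal D_j$
active if $|\cos\beta z|\ge h^{1/2}$ on $Q$. For $g\in\mathcal X$ put
\[
\mathcal Cg=\sum_{Q\text{ active}}c_Qu_Q,\qquad c_Q=\int_Qg\Big/\int u_Qp_0 .
\]
Then $|c_Q|\le Ch^{-1/2}\|g\|_{\mathcal X}$. The function $p_0\mathcal Cg-g$ is
$O(\alpha\|g\|_{\mathcal X})$ and has mean zero on each active square. The other squares
occupy a fraction $O(h^{1/2})$ of each cell. Hence
\[
\|\mathcal P_2(p_0\mathcal Cg-g)\|_{\mathcal X}\le Ch^{1/2}\|g\|_{\mathcal X}.
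\]
We fix $j$ so that $Ch^{1/2}\le1/4$. From now on constants may depend on $h$, and $\mu$ is
small.

Let $\nu_r$ be any real function on $S$ with $|\nu_r|\le\mu$. Given $g$ with
$\|g\|_{\mathcal X}\le C_2\mu$, put
\[
\nu=\nu_r+\mathcal Cg,\qquad w=(1-\mathcal A\nu)^{-1}\mathcal A(\nu p_*-f_*),\qquad
f=\nu(p_*+w)-f_* .
\]
Then $w=\mathcal Af$, and $w$ is of size $O(\mu)$ in $\mathcal X$ and Lipschitz in $g$. We
have
\[
f-g=(p_0\mathcal Cg-g)+(\nu_rp_*-f_*)+(p_*-p_0)\mathcal Cg+\nu w .
\]
The second term is $O(\mu)$ and does not depend on $g$. The last two are $O(\mu^2)$, with
Lipschitz constant $O(\mu)$. So, for $C_2$ large and then $\mu$ small, the map
$g\mapsto-\mathcal P_2(f-g)$ is a contraction of the ball of radius $C_2\mu$. Its fixed
point depends continuously on $\nu_r$ and satisfies
$\mathcal P_1f=\mathcal P_1(f-g)+\mathcal P_1g=0$. Thus
$p_{\rm b}=p_*+\mathcal Af\in H^2(\RR^2)$ obeys
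\[
(H_0-\nu)p_{\rm b}=0,\qquad|p_{\rm b}|\le C\alpha\ \text{ on }S,\qquad p_{\rm b}(\ys)\ge c,
\]
and the coefficients $c_Q$ are $O(\mu)$.

{\it Step 4: the probability of a cavity.} Let $M$ be a large integer. Let $\nu_r$ be the
restriction to $|z|<M$ of $V-V_0$, with generation $j$ of \eqref{medium} left out. By (C),
$|\nu_r|\le\mu$ with probability at least $e^{-CM}$. Indeed, only finitely many generations
have to be constrained, since the others are automatically small.

Given this event, we require that $|h^\sigma\omega_Q-c_Q|\le\alpha(M)$ for the $O(M)$
squares of generation $j$ in $|z|<M$, with $c_Q=0$ on the inactive ones. For small $\mu$
these intervals lie where the density is bounded below. The resulting event has probability
at least $\exp(-CM^{1+\gamma})$. On this event the function
\[
f_{\rm b}=(-\Delta-k^2-V)p_{\rm b}=(V_0+\nu-V)p_{\rm b}
\]
is supported in $S$ and satisfies $\|f_{\rm b}\|_0\le\alpha(M)^{1/2}$.

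For $\eta>0$ we have $p_{\rm b}=G^\eta(f_{\rm b}-i\eta p_{\rm b})$. The quantity
$\eta\|G^\eta(\cdot,\ys)\|^2_{L^2(\RR^2)}=\Im G^\eta(\ys,\ys)$ is bounded in probability,
so the last term vanishes at $\ys$ as $\eta\to0$. Therefore
\[
c\le p_{\rm b}(\ys)=\int pf_{\rm b}\le\mathcal E^{1/2}\alpha(M)^{1/2}.
\]
Choosing $M$ of order $\log^{1/\gamma}t$ we obtain
$\PP(\mathcal E>t)\ge\exp(-C\log^{1+1/\gamma}t)$. It follows that
$\log\EE[\mathcal E^q]\ge cq^{1+\gamma}$ for large $q$. Since $\ell^2$ is integrable,
Minkowski's inequality gives $\EE[\mathcal E^q]\le C^q\sup_y\EE[(I/\ell^2)^q]$. We conclude
by letting $\gamma\to1$.
\end{proof}

\section{Conclusion}

At fixed disorder, the relative intensity fluctuations in the open waveguides considered
here do not grow without bound. Their moments of all orders converge with range, and the
heaviest tail over all receiver positions is log-normal in the sense of Theorem
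\ref{th:sharp}. This does not contradict \cite{Creamer,Garnier}, where the disorder tends
to zero first. It shows that the long-range and weak-disorder limits cannot be exchanged
whenever that theory predicts exponential growth.

Several questions are not settled here. Our constants are not uniform as the disorder tends
to zero, so we do not locate the range at which the growth stops. The lower bound is proved
for the stored energy and for the supremum over the receivers, but not for the limit
variable $I_\infty$. The proof uses the fine-scale term in \eqref{medium}, and we do not
know whether all the moments are finite when each cell has only finitely many random
parameters. Finally, the argument is two-dimensional.

\appendix
\section{Local properties of the solutions}

The first lemma is a variant, with explicit constants, of the local expansion used in
\cite{BK}.

\begin{lemma}\label{lem:local}
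There is $r_*>0$ with the following property. Let $Q$ be a square of side $\rho\le r_*$,
$D$ the concentric disc of radius $r_*$, and $K\ge1$ an integer. Write $\phi\in H^2(D)$ as
$\phi'+\phi''$, where $H\phi'=H\phi$ in $D$ and $\phi'=0$ on $\partial D$. Then
$\sup_D|\phi'|\le C\|H\phi\|_{L^2(D)}$. Moreover, for $\phi$ in a closed subspace of
codimension at most $2K$,
\[
\sup_Q|\phi''|\le(CK)^{2K}\rho^{K-1/2}\Big(\sup_D|\phi|+\|H\phi\|_{L^2(D)}\Big).
\]
\end{lemma}

\begin{proof}
For small $r_*$ the Dirichlet problem is coercive, and the bound on $\phi'$ is standard.
Rescale $D$ to the unit disc of $\mathbb C$. Then $\Delta\phi''=U\phi''$ with $U$ bounded.
Suppose that $|\phi''|\le\Lambda\min(1,|y|^{j-1/2})$, which holds for $j=0$ with
$\Lambda=\sup|\phi''|$. Put
\[
v(y)=\frac1{2\pi}\int_DE_j(y/y')\,U\phi''(y')\,dy',\qquad
E_j(s)=\log|1-s|+\Re\sum_{l=1}^j\frac{s^l}l .
\]
For $|s|\le1$ we have $|E_j|\le C|s|^{j+1}(1+\log_+|1-s|^{-1})$. For $|s|\ge1$ we have
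$|E_j|\le|\log|1-s||+j|s|^j$. Hence $|v|\le C(j+1)\Lambda|y|^{j+1}$, and
$\Delta v=U\phi''$.

The harmonic function $\phi''-v$ is bounded by $C(j+1)\Lambda$ and has no term of degree
less than $j$. Two linear conditions remove its term of degree $j$. Its Fourier series for
$|y|\le1-1/(j+2)$, and the uniform bound elsewhere, then give
$|\phi''-v|\le C(j+1)^2\Lambda|y|^{j+1}$. So the hypothesis holds for $j+1$, with
$C(j+1)^2\Lambda$ in place of $\Lambda$. We repeat this $K$ times.
\end{proof}

We use the following local form of the Landis estimate \cite[Section 2]{LMNN}. Let $w$ be a
real solution of $\Delta w+Uw=0$ in $B_R\subset\RR^2$, where $R>2$ and $U$ is real with
$|U|\le1$. If $\sup_{B_R}|w|\le e^N\sup_{B_{R/2}}|w|$, then, with an absolute constant $C$,
\begin{equation}\label{landis}
\sup_{B_r}|w|\ge(r/R)^{C(R\log^{1/2}R+N)}\sup_{B_R}|w|,\qquad0<r<R/4 .
\end{equation}

\begin{lemma}\label{lem:uc}
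Fix $C_1$ and let $M$ be large enough. Let $\psi\in H^2(B_{20M})$ be complex valued, and
put $f=(\Delta+k^2+V)\psi$. Suppose that
\[
\sup_{B_{20M}}|\psi|\le e^{C_1M},\qquad\sup_{B_{3M}}|\psi|\ge e^{-C_1M},\qquad
\|f\|_{L^2(B_{20M})}\le e^{-M\log^3M}.
\]
Then $\sup_{B(y,M^{-2})}|\psi|\ge e^{-M\log^2M}$ for every $y\in S_0$.
\end{lemma}

\begin{proof}
We remove $f$ by an exponential conjugation, as in \cite{SU}. Let $a=1+\|V\|_\infty$. After
conjugation by $e^{az}$ and Fourier transformation in $z$, the operator $\Delta+k^2$
becomes $\partial_x^2-\zeta_a^2$, where $\zeta_a^2=(\xi-ia)^2-k^2$. We have
$|\zeta_a|\ge a$, and we choose $\Re\zeta_a\ge0$. The inverse, with kernel
$-e^{-\zeta_a|x-x'|}/2\zeta_a$, maps $L^1_xL^2_z$ into $L^\infty_xL^2_z$ with norm at most
$1/2a$. Since $V$ is supported in $0\le x\le1$, the Neumann series in $V$ converges.

Together with local elliptic estimates, this gives a solution of
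$(\Delta+k^2+V)\psi_1=f{\bf 1}_{B_{20M}}$ such that
$\sup_{B_{20M}}|\psi_1|\le e^{CM}\|f\|_{L^2}$. The real and imaginary parts of
$\psi-\psi_1$ solve the homogeneous equation in $B_{20M}$, and one of them is at least
$e^{-C_1M}/4$ in modulus somewhere in $B_{3M}$. We apply \eqref{landis} to it in
$B(y,16M)$, after a fixed rescaling and with $N=CM$. Its supremum on $B(y,M^{-2})$ is at
least $\exp(-CM\log^{3/2}M)$, and $\psi_1$ is negligible in comparison.
\end{proof}

\end{document}
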